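\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\TV}[1]{\lVert #1 \rVert_{\textup{TV}}}
\newcommand{\tmix}{t^N_{\textup{mix}}(\varepsilon)}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of linear mixing for the asymmetric simple exclusion process with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert, Nestoridi and Schmid proved that the asymmetric simple exclusion process with open boundaries mixes in linear time, with pre-cutoff, in the high and low density phases. We give a short, self-contained proof for the full range of parameters, with explicit constants. Coalescence is deduced from a geometric bound on the label of one tagged particle, and the required currents are controlled by one entropy inequality. We need no partially ordered multi-species process, no censoring inequality, no exact formula for the current and no process on an infinite lattice. The same proof gives their cutoff theorem for one blocked entry. A short separate argument recovers the exponential mixing time in the reverse bias phase.
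\end{abstract}

\noindent\textbf{Keywords:} Exclusion process, mixing times, second class particles, entropy\\
\textbf{MSC 2020:} Primary: 60K35. Secondary: 60J27, 82C22

\section{Introduction}

When an asymmetric exclusion process on a segment is attached to two reservoirs, it typically carries a current in its stationary state and is not reversible. Gantert, Nestoridi and Schmid \cite{GNS} showed how its mixing time depends on the reservoirs. Their central result, \cite[Theorem 1.5]{GNS}, states that the mixing time is linear in the length of the segment throughout the high and low density phases. In this paper we prove that theorem using only standard facts about finite Markov chains.

Fix $p\in(\frac12,1]$, $q:=1-p$ and boundary rates $\alpha,\beta,\gamma,\delta\geq 0$. The \textbf{open ASEP} $(\eta_t)_{t\geq0}$ on $[N]:=\{1,\dots,N\}$ is the following Markov chain on $\Omega_N:=\{0,1\}^N$, where $1$ stands for a particle and $0$ for a vacant site. On each edge $\{x,x+1\}$, the pattern $10$ becomes $01$ at rate $p$, and $01$ becomes $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $N$ is emptied at rate $\beta$ and filled at rate $\delta$.

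We write $|\eta|$ for the number of particles in $\eta$, and $\zero$ and $\one$ for the empty and the full configuration. In all cases below, one of these two configurations is accessible from every state, so there is a unique stationary distribution $\mu$. The \textbf{distance from equilibrium} and the \textbf{$\varepsilon$-mixing time} are
\[
d_N(t):=\max_{\eta\in\Omega_N}\TV{\P(\eta_t\in\cdot\mid\eta_0=\eta)-\mu},
\qquad
\tmix:=\inf\{t\geq0\colon d_N(t)<\varepsilon\}.
\]

\subsection{Main results}

For $\alpha>0$ and for $\beta>0$, respectively, let
\begin{align*}
a&:=\frac{1}{2\alpha}\Big(p-q-\alpha+\gamma+\sqrt{(p-q-\alpha+\gamma)^2+4\alpha\gamma}\Big), & \hat a&:=\max(a,1),\\
b&:=\frac{1}{2\beta}\Big(p-q-\beta+\delta+\sqrt{(p-q-\beta+\delta)^2+4\beta\delta}\Big), & \hat b&:=\max(b,1).
\end{align*}
Reflecting the segment and exchanging particles with vacant sites interchanges $(\alpha,\gamma)$ with $(\beta,\delta)$, and leaves $p$ and the mixing time unchanged. We call this the \textbf{mirror symmetry}.

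\subsubsection{The high and low density phases}

Let $\alpha,\beta>0$. The process is in the \textbf{high density phase} if $b>\hat a$, and in the \textbf{low density phase} if $a>\hat b$.

\begin{theorem}\label{thm:main}
Let $p\in(\frac12,1]$, $\alpha,\beta>0$ and $\gamma,\delta\geq0$. In the high density phase, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\frac{1+\hat a}{(2p-1)\hat a}\leq\liminf_{N\to\infty}\frac{\tmix}{N}\leq\limsup_{N\to\infty}\frac{\tmix}{N}\leq\frac{(1+\hat a)^2(1+b)^2}{(2p-1)(b-\hat a)(\hat ab-1)}.
\end{equation}
In the low density phase, the same holds with $(\hat a,b)$ replaced by $(\hat b,a)$.
\end{theorem}

Neither bound depends on $\varepsilon$, which is the \textbf{pre-cutoff} property. The statement contains \cite[Theorem 1.5]{GNS}, where the lower bound is $1/(2p-1)$ and the upper bound is an unspecified function of $a$, $b$ and $p$.

\subsubsection{Blocked entries}

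Our proof does not need $\beta$ to be positive. At $\beta=0$ its upper bound is sharp, and we recover the \textbf{cutoff} of \cite[Theorem 1.3]{GNS}.

\begin{theorem}\label{thm:blocked}
Let $p\in(\frac12,1]$ and $\gamma,\delta\geq0$. If $\alpha>0$ and $\beta=0$, then for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:blocked}
\lim_{N\to\infty}\frac{\tmix}{N}=\frac{(1+\hat a)^2}{(2p-1)\hat a}.
\end{equation}
If $\alpha=0$ and $\beta>0$, the same holds with $\hat b$ in place of $\hat a$.
\end{theorem}

To cover the exponential regime as well as the linear ones, we also prove \cite[Theorem 1.4]{GNS} on the \textbf{reverse bias phase}. It plays no role in the other two proofs.

\begin{theorem}\label{thm:reverse}
Let $p\in(\frac12,1)$, $\alpha=\beta=0$ and $\varepsilon\in(0,\frac12)$. Then $N^{-1}\log\tmix$ converges to $\log(p/q)$ if exactly one of $\gamma,\delta$ is positive, and to $\frac12\log(p/q)$ if both are.
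\end{theorem}

The results of \cite{GNS} for $p=\frac12$ and for the triple point $a=b=1$ are not considered here.

\subsection{Open problems}

Conjecture 1.8 of \cite{GNS} predicts cutoff in the high density phase, with a constant equal to $(b-1)/(b+1)$ times the upper bound in \eqref{eq:main}. Elboim and Schmid \cite{ES} proved this for $p=1$ and $\gamma=\delta=0$ by last passage percolation. As far as we know, the case $p<1$ is open.

\subsection{Related work}

On the closed segment, linear mixing is due to Benjamini, Berger, Hoffman and Mossel \cite{BBHM}, and cutoff to Labb\'e and Lacoin \cite{LL}. For one open boundary, He and Schmid \cite{HS} found the limit profile using Hecke algebras and exact current fluctuations.

From \cite{GNS} we take the idea of increasing $\beta$, so that the resulting difference of currents drives second class particles through the segment. There, two stationary processes with different values of $\beta$ are coupled to the two extremal processes. This produces five types of second class particles, which are only partially ordered. They are mapped to an exclusion process on $\mathbb Z$ and controlled by the censoring inequality \cite{PW} and by hitting time estimates that rest on \cite{BBHM}. The currents are taken from the exact solution in \cite{USW}. Ferrari and Schmid \cite{FS} extend this construction to reach the triple point, and Schmid and Yang \cite{SY} build on the result of \cite{GNS} to treat light particles.

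The main change here is that the comparison process starts from $\zero$. It then lies below the open ASEP with any initial state, and all processes in the coalescence argument are totally ordered. We pass from $\zero$ to $\one$ one site at a time, as in path coupling \cite{BD}, so that only one tagged particle has to be followed. Its label among the second class particles is a biased walk in a changing environment. This device and the geometric tail of such a walk come from the work of Bal\'azs and Sepp\"al\"ainen on $\mathbb Z$ \cite[Sections 3 and 4]{BS}; see also Ferrari, Kipnis and Saada \cite{FKS}.

The second change is that we replace the exact currents by inequalities with direct proofs. The limiting values are well known \cite{Lig,USW,Bah}. We combine a comparison with a shorter segment, as in \cite{Lig} and \cite[Lemma 5.1]{GNS}, with an elementary form of the one-block estimate of Guo, Papanicolaou and Varadhan \cite{GPV}. Our linear lower bounds count particles, as in \cite[Section 5.2]{GNS}. For Theorem \ref{thm:reverse}, the upper bound is essentially the argument of \cite[Section 6.2]{GNS}, while in the lower bound a first moment replaces their hitting time estimates.

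\subsection{Outline of the paper}

Section \ref{sec:prelim} sets up the coupling, and Section \ref{sec:current} bounds the currents. Theorems \ref{thm:main} and \ref{thm:blocked} are proved together in Section \ref{sec:linear}. Section \ref{sec:reverse} contains the proof of Theorem \ref{thm:reverse}.

\section{Preliminaries on the open ASEP}\label{sec:prelim}

The material in this section is standard. Throughout, we use the notation
\[
r:=\frac qp\in[0,1),\qquad j(u):=(p-q)u(1-u),\qquad \lambda:=\frac1{1+\hat a},\qquad\rho:=\frac{\hat b}{1+\hat b},
\]
with $\rho:=1$ if $\beta=0$. Note that $\lambda\leq\frac12\leq\rho$, and that $\lambda$ does not depend on $\beta$ or $\delta$.

\subsection{The canonical coupling and second class particles}

Give each edge an independent Poisson clock of rate $1$. At each ring, an independent coin decides how the two values on the edge are sorted: the larger one goes to the right with probability $p$, and to the left with probability $q$. Four further clocks, of rates $\alpha,\gamma,\beta,\delta$, set the value at site $1$ or $N$ as described above. In the \textbf{canonical coupling} $\P$, all processes use the same clocks and coins. If one process has a larger $\alpha$ or $\beta$ than another, an additional independent clock supplies the difference.

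Each update is monotone for the componentwise order. Hence $\zeta_0\leq\eta_0$ implies $\zeta_t\leq\eta_t$ for all $t$ if the rates agree, and also if $\zeta$ has a smaller $\alpha$ or a larger $\beta$ than $\eta$. Letting $t\to\infty$ orders the stationary distributions stochastically.

If $\zeta\leq\eta$, a site at which the two differ carries a \textbf{second class particle} of the pair $(\zeta,\eta)$. An edge update preserves the number of second class particles on that edge. A shared boundary clock erases the second class particle at its site, if there is one.

For $0\leq k\leq N$, let $\eta^{(k)}$ be the open ASEP started with exactly the rightmost $k$ sites occupied. For $k\geq1$, the pair $(\eta^{(k-1)},\eta^{(k)})$ has one second class particle, which starts at site $N-k+1$. We call it the \textbf{$k$th tagged particle}. Once it is erased, the two processes agree. Every copy of the open ASEP, including a stationary one, lies between $\eta^{(0)}$ and $\eta^{(N)}$. Therefore
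\begin{equation}\label{eq:coupling}
d_N(t)\leq\P\big(\eta^{(0)}_t\neq\eta^{(N)}_t\big)=\P(\text{some tagged particle is present at time }t).
\end{equation}

\subsection{Currents}

Regard $0$ and $N+1$ as the positions of the reservoirs. For $0\leq x\leq N$, the \textbf{current} $J^\eta_t(x)$ is the net number of particles of $\eta$ that have moved from $x$ to $x+1$ by time $t$. Conservation of particles gives
\begin{equation}\label{eq:conservation}
J^\eta_t(x)-J^\eta_t(N)=\sum_{y=x+1}^N\big(\eta_t(y)-\eta_0(y)\big).
\end{equation}
Thus in stationarity the mean current per unit time, called the \textbf{flux}, does not depend on $x$. For $x\in[N-1]$, the drift of $J_t^\eta(x)$ in the configuration $\eta$ is
\begin{equation}\label{eq:drift}
\begin{split}
w_x(\eta)&:=p\,\eta(x)(1-\eta(x+1))-q\,\eta(x+1)(1-\eta(x))\\
&\phantom{:}=(p-q)\,\eta(x)(1-\eta(x+1))+q\,(\eta(x)-\eta(x+1)).
\end{split}
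\end{equation}
Suppose that $\zeta\leq\eta$ at all times and that the two processes share the boundary clocks at site $1$. A ring of either clock increases $J^\zeta(0)-J^\eta(0)$ by the value of $\eta(1)-\zeta(1)$ just before the ring. Hence
\begin{equation}\label{eq:erased}
J_t^\zeta(0)-J_t^\eta(0)=\#\{\text{second class particles erased at site $1$ by time $t$}\}\geq0.
\end{equation}
In the same way, $J^\zeta_t(N)\leq J^\eta_t(N)$ if they share the boundary clocks at site $N$.

\subsection{Invariant product measures}

Let $\nu_u$ be the Bernoulli product measure of density $u$, and put
\[
A(u):=(p-q)u+\gamma\frac{u}{1-u},\qquad B(u):=(p-q)(1-u)+\delta\frac{1-u}{u}.
\]

\begin{lemma}\label{lem:product}
For $u\in(0,1)$, the measure $\nu_u$ is stationary for the boundary rates $(A(u),B(u),\gamma,\delta)$, and the flux is $j(u)$.
\end{lemma}

\begin{proof}
Consider the net flow of probability into a state $\eta$, divided by $\nu_u(\eta)$. The edge $\{x,x+1\}$ contributes $(p-q)(\eta(x+1)-\eta(x))$. By the choice of $A$ and $B$, the two boundaries contribute $(p-q)(\eta(1)-u)$ and $(p-q)(u-\eta(N))$. These terms sum to zero. The flux is $\nu_u(w_x)=j(u)$.
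\end{proof}

For $\alpha>0$, the number $a$ is the larger root of the quadratic polynomial
\[
\alpha s^2-(p-q-\alpha+\gamma)s-\gamma=s(1+s)\Big(\alpha-A\big(\tfrac1{1+s}\big)\Big).
\]
Evaluating at $s=\hat a$, and arguing likewise at the right boundary, we obtain
\begin{equation}\label{eq:rates}
\alpha\geq A(\lambda),\qquad \alpha=A(\lambda)\ \text{ if }\lambda<\tfrac12,\qquad \beta=B(\rho)\ \text{ if }\rho>\tfrac12 .
\end{equation}
The last identity includes the case $\beta=0$, since $B(1)=0$.

\section{Bounds on the current at the boundaries}\label{sec:current}

In this section, $\alpha>0$ and $\beta,\gamma,\delta\geq0$ are arbitrary, and $t=cN$ for a fixed $c>0$. The estimates are uniform in the initial state. The first lemma limits the current through each reservoir, whatever happens at the other end.

\begin{lemma}\label{lem:capacity}
As $N\to\infty$,
\[
\E\big[(J^\eta_t(0)-j(\lambda)t)^+\big]=o(N)\qquad\text{and}\qquad\E\big[(J^\eta_t(N)-j(\rho)t)^+\big]=o(N).
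\]
\end{lemma}

\begin{proof}
The second bound is trivial if $\beta=0$, and otherwise follows from the first by the mirror symmetry. For the first, fix $n\geq2$ and let $N>n$. Let $(\sigma_s)_{s\geq0}$ be the process on $[n]$ which starts empty, uses the clocks of the left boundary and of the edges in $[n]$, and empties site $n$ whenever the edge $\{n,n+1\}$ rings. Then $\sigma\leq\eta$ on $[n]$, so $J^\eta_t(0)\leq J^\sigma_t(0)$ as in \eqref{eq:erased}.

The process $\sigma$ is the open ASEP on $[n]$ with boundary rates $(\alpha,1,\gamma,0)$. It is irreducible, and its law does not depend on $N$. Let $R$ denote its jump rates, $\pi$ its stationary distribution and $\phi_n$ its flux. By the ergodic theorem for finite Markov chains, $J^\sigma_t(0)/t\to\phi_n$ in $L^1$. It therefore suffices to show that
\begin{equation}\label{eq:flux}
\limsup_{n\to\infty}\phi_n\leq j(\lambda).
\end{equation}

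We first find a block on which $\pi$ is almost exchangeable. Stationarity and the inequality $u\log(v/u)\leq2\sqrt{uv}-2u=v-u-(\sqrt v-\sqrt u)^2$ give
\begin{align*}
0&=\sum_{\xi\neq\xi'}R(\xi,\xi')\,\pi(\xi)\log\frac{\pi(\xi')}{\pi(\xi)}\\
&\leq\sum_{\xi}\pi(\xi)\sum_{\xi'\neq\xi}\big(R(\xi',\xi)-R(\xi,\xi')\big)-\sum_{\xi\neq\xi'}R(\xi,\xi')\Big(\sqrt{\pi(\xi')}-\sqrt{\pi(\xi)}\Big)^2 .
\end{align*}
In the inner sum of the first term, the edges contribute $(p-q)(\xi(n)-\xi(1))\leq1$, and the boundaries contribute at most $\alpha+\gamma+1$. Write $\xi^{x,x+1}$ for $\xi$ with the values at $x$ and $x+1$ swapped. The rates of a swap and of its reverse add up to $1$, so
\[
\sum_{x=1}^{n-1}D_x\leq2(\alpha+\gamma+2),\qquad\text{where }D_x:=\sum_\xi\Big(\sqrt{\pi(\xi^{x,x+1})}-\sqrt{\pi(\xi)}\Big)^2 .
\]
By the Cauchy--Schwarz inequality, swapping the sites $x$ and $x+1$ changes $\pi$ by at most $\sqrt{D_x}$ in total variation.

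Now fix $\ell\geq2$ and let $n\to\infty$. Among $\lfloor n/\ell\rfloor$ disjoint intervals of $\ell$ sites there is one, say $\Lambda$, all of whose edges have $D_x=O(1/n)$. Each permutation of $\Lambda$ is a product of at most $\ell^2$ swaps along these edges, so it changes $\pi$ by $o(1)$. Hence the probabilities $\pi(\xi(x)=1,\xi(y)=0)$, for distinct $x,y\in\Lambda$, all agree up to $o(1)$. By the first line of \eqref{eq:drift}, each of them equals $\phi_n/(p-q)+o(1)$. Let $S$ be the number of particles in $\Lambda$. Summing over $x$ and $y$ and using the concavity of $j$, we get
\[
\ell(\ell-1)\phi_n=(p-q)\,\pi\big(S(\ell-S)\big)+o(1)\leq\ell^2\,j\big(\pi(S)/\ell\big)+o(1).
\]

Finally, $j(\pi(S)/\ell)\leq j(\lambda)$. This is clear if $\lambda=\frac12$, where $j$ is maximal. If $\lambda<\frac12$, then by \eqref{eq:rates} and Lemma \ref{lem:product}, lowering the exit rate of $\sigma$ from $1$ to $(p-q)(1-\lambda)$ makes $\nu_\lambda$ stationary. So $\nu_\lambda$ dominates $\pi$, and $\pi(S)/\ell\leq\lambda<\frac12$. Thus $\limsup_n\phi_n\leq\frac{\ell}{\ell-1}j(\lambda)$ for every $\ell$, which proves \eqref{eq:flux}.
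\end{proof}

The second lemma excludes a macroscopic current against the drift. It is needed only for the lower bounds.

\begin{lemma}\label{lem:backflow}
We have $\E[(-J^\eta_t(N))^+]=O(\sqrt N)$.
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor\sqrt N\rfloor$ and $Z_s:=\sum_{x=N-\ell}^{N-1}J^\eta_s(x)$. By the second line of \eqref{eq:drift} and telescoping, the drift of $Z$ is at least $-1$. Since $Z$ makes jumps $\pm1$ at total rate at most $\ell$, its martingale part has variance at most $\ell t$ at time $t$. Moreover, $J_t^\eta(N)\geq Z_t/\ell-\ell$ by \eqref{eq:conservation}. The expectation is therefore at most $t/\ell+\sqrt{t/\ell}+\ell$.
\end{proof}

\section{Mixing times in the linear regimes}\label{sec:linear}

We now prove Theorems \ref{thm:main} and \ref{thm:blocked}. By the mirror symmetry, we may assume that $\alpha>0$ and that either $b>\hat a$ or $\beta=0$. In both cases $\rho>1-\lambda\geq\frac12$. As $B$ is strictly decreasing, this and \eqref{eq:rates} give
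\begin{equation}\label{eq:regime}
j(\rho)<j(\lambda),\qquad\alpha\geq A(\lambda),\qquad\beta<B(\lambda).
\end{equation}
In this section, $\eta:=\eta^{(0)}$ is the process started from $\zero$. We write $o_{\P}(N)$ for a random variable whose ratio to $N$ tends to $0$ in probability.

\subsection{Lower bounds}

Let $t=cN$. By \eqref{eq:conservation} and Lemmas \ref{lem:capacity} and \ref{lem:backflow},
\begin{equation}\label{eq:mass}
|\eta_t|=J^\eta_t(0)-J^\eta_t(N)\leq c\,j(\lambda)N+o_{\P}(N).
\end{equation}
By \eqref{eq:regime} and Lemma \ref{lem:product}, $\mu$ dominates $\nu_\lambda$. So a sample from $\mu$ has at least $\lambda N-o_{\P}(N)$ particles, and $d_N(cN)\to1$ whenever
\[
c<\frac{\lambda}{j(\lambda)}=\frac{1+\hat a}{(2p-1)\hat a}.
\]
Since $d_N$ is nonincreasing, this is the lower bound in Theorem \ref{thm:main}.

If $\beta=0$, the flux is at most $0$. Summing $\mu(w_x)\leq0$ over all edges and using \eqref{eq:drift}, we see that the mean number of patterns $10$ under $\mu$ is at most $q/(p-q)$. So with probability tending to $1$ there are at most $N^{1/3}$ maximal runs of vacant sites. As $\mu$ dominates $\nu_\lambda$, with probability tending to $1$ none of them is longer than $N^{1/3}$. A sample from $\mu$ thus has $N-o_{\P}(N)$ particles, and \eqref{eq:mass} gives $d_N(cN)\to1$ for all $c<1/j(\lambda)$. This is the lower bound in Theorem \ref{thm:blocked}.

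\subsection{Upper bounds}

Let $\zeta$ be the open ASEP with boundary rates $(\alpha,B(\lambda),\gamma,\delta)$, also started from $\zero$. It differs from $\eta$ only by an additional clock that empties site $N$. Hence at all times
\[
\zeta\leq\eta=\eta^{(0)}\leq\eta^{(1)}\leq\dots\leq\eta^{(N)}.
\]
The second class particles of $(\zeta,\eta)$ are all created at site $N$. By \eqref{eq:erased}, the number of them that have been erased at site $1$ by time $t$ is
\[
K_t:=J^\zeta_t(0)-J^\eta_t(0).
\]
The next lemma says that the process has mixed once $K_t$ is much larger than $\log N$. We prove it in Section \ref{sec:coalescence}.

\begin{lemma}[Coalescence]\label{lem:coalescence}
For all $t\geq0$ and all integers $m\geq1$,
\[
d_N(t)\leq\P(K_t<m)+\frac{Nr^m}{1-r}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:blocked}]
Let $t=cN$. Let $\zeta'$ and $\zeta''$ have boundary rates $(A(\lambda),B(\lambda),\gamma,\delta)$ and start from $\zero$ and from $\nu_\lambda$, respectively. Then $\zeta'\leq\zeta$ and $\zeta'\leq\zeta''$. The first pair shares the boundary clocks at site $N$, and the second shares those at site $1$. Hence
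\[
J^\zeta_t(0)=J^\zeta_t(N)+|\zeta_t|\geq J^{\zeta'}_t(N)+|\zeta'_t|=J^{\zeta'}_t(0)\geq J^{\zeta''}_t(0).
\]
By Lemma \ref{lem:product}, the right-hand side has mean $j(\lambda)t$. So $X:=J^\zeta_t(0)-j(\lambda)t$ has nonnegative mean, and Lemma \ref{lem:capacity}, applied to $\zeta$, gives $\E|X|\leq2\E[X^+]=o(N)$.

On the other hand, \eqref{eq:conservation} and Lemma \ref{lem:capacity}, applied to $\eta$, give
\[
J^\eta_t(0)\leq N+J^\eta_t(N)\leq N+j(\rho)t+o_{\P}(N).
\]
Subtracting, we find
\[
K_t\geq\big(c\,(j(\lambda)-j(\rho))-1\big)N-o_{\P}(N).
\]
If $c>1/(j(\lambda)-j(\rho))$, Lemma \ref{lem:coalescence} with $m=\lfloor\sqrt N\rfloor$ now shows that $d_N(cN)\to0$. Therefore
\[
\limsup_{N\to\infty}\frac{\tmix}{N}\leq\frac1{j(\lambda)-j(\rho)}\qquad\text{for all }\varepsilon\in(0,1).
\]
Here $j(\lambda)=(2p-1)\hat a/(1+\hat a)^2$. If $\beta>0$, then $j(\rho)=(2p-1)b/(1+b)^2$, and we obtain the upper bound in \eqref{eq:main}. If $\beta=0$, then $j(\rho)=0$, and we obtain the constant in \eqref{eq:blocked}.
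\end{proof}

\subsection{Proof of the coalescence lemma}\label{sec:coalescence}

\begin{proof}[Proof of Lemma \ref{lem:coalescence}]
Fix $k\in[N]$. In this proof, second class particles are those of the pair $(\zeta,\eta^{(k)})$. Let $K^{(k)}_s$ be the number erased at site $1$ by time $s$. Applying \eqref{eq:erased} to this pair and to $(\eta,\eta^{(k)})$ gives
\[
K^{(k)}_s=J^\zeta_s(0)-J^{\eta^{(k)}}_s(0)\geq K_s .
\]
Label the second class particles present at time $s$ from left to right by $K^{(k)}_s,K^{(k)}_s+1,\dots$. A boundary update can only erase the leftmost one at site $1$, which increases $K^{(k)}$ by one, or create or erase the rightmost one at site $N$. In each case the other labels are unchanged.

Since $\zeta\leq\eta^{(k-1)}$, the site of the $k$th tagged particle always carries a second class particle. Let $M_s$ be its label, and put $M_s:=-1$ once the tagged particle is erased. It starts as the leftmost particle of $\eta^{(k)}$, so $M_0=0$. We claim that
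\begin{equation}\label{eq:label}
\P(M_s=i)\leq r^i\qquad\text{for all }s\geq0\text{ and }i\geq0,
\end{equation}
with the convention $0^0=1$.

Call a ring of an edge an \textbf{encounter} if, just before it, both endpoints carry second class particles. At any other ring, $M$ stays the same or drops to $-1$. At an encounter, $\zeta$ reads $00$ on the edge and $\eta^{(k)}$ reads $11$, so the coin affects neither of them. Without changing the joint law, we may draw the coins for encounters from a separate independent sequence. Condition on the $\sigma$-field $\mathcal G$ generated by all clocks and all other coins. This determines $(\zeta,\eta^{(k)})$, the labels and the encounters, while the coins at encounters remain independent with their original law.

Let $u_s(i):=\P(M_s=i\mid\mathcal G)$ for $i\geq0$. Initially $u_0(i)\leq r^i$, and these numbers can increase only at encounters. Consider an encounter between the labels $i$ and $i+1$. If the tagged particle is on that edge, then $\eta^{(k-1)}$ has exactly one particle there, and the tagged particle is at the other endpoint. After sorting, it is on the left with probability $p$ and on the right with probability $q$. So only $u(i)$ and $u(i+1)$ change, and they become
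\[
p\,\big(u(i)+u(i+1)\big)\qquad\text{and}\qquad q\,\big(u(i)+u(i+1)\big).
\]
Since $p(r^i+r^{i+1})=r^i$ and $q(r^i+r^{i+1})=r^{i+1}$, the bounds $u(i)\leq r^i$ are preserved. Induction over the finitely many rings in $[0,s]$ proves \eqref{eq:label}.

If $K_t\geq m$ and the $k$th tagged particle is present at time $t$, then $M_t\geq K^{(k)}_t\geq m$. By \eqref{eq:label}, this has probability at most $r^m/(1-r)$. A union bound over $k$ in \eqref{eq:coupling} finishes the proof.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:blocked}.

\section{Mixing times in the reverse bias phase}\label{sec:reverse}

We prove Theorem \ref{thm:reverse}. By the mirror symmetry, assume that $\gamma>0$. Put $L:=N$ if $\delta=0$, and $L:=\lceil N/2\rceil$ if $\delta>0$. We have to show that $\tmix=r^{-L+o(N)}$.

\subsection{Lower bound}

For $z\in[N]$, let $\pi_z$ be the product measure under which the odds that site $x$ is occupied are $r^{z-x}$. It satisfies detailed balance on every edge, so it is stationary for the process without boundary clocks. Start that process and the open ASEP from the same sample of $\pi_z$. They agree until a boundary clock finds a particle at site $1$ or a vacancy at site $N$. Counting such rings in the stationary process, we see that this happens by time $t$ with probability at most $t(\gamma r^{z-1}+\delta r^{N-z})$.

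Let $m:=\lfloor\sqrt N\rfloor$ and $t:=r^{-L+2m}$. This probability then tends to $0$ for both $z=L$ and $z=L-m$. Under $\pi_z$, the number of particles differs from $N-z$ by at most $2/(1-r)$ in $L^1$, so $\TV{\pi_L-\pi_{L-m}}\to1$. The triangle inequality yields $\liminf_Nd_N(t)\geq\frac12$, which is the lower bound.

\subsection{Upper bound}

A tagged particle jumps to each neighbouring site at rate $p$ or $q$, depending on the value at that site. Let $Y\in[L]$ be its distance from the set $\{0\}$ if $\delta=0$, and from $\{0,N+1\}$ if $\delta>0$. Put $Y:=0$ once it is erased. Then $Y$ increases by one at rate at most $p$. It decreases by one at rate at least $q$ when $Y\geq2$, and at rate at least $\kappa$ when $Y=1$, where $\kappa$ is the smallest positive number among $\gamma,\delta$. Define
\[
g_i:=\frac{r^{i-L-1}-1}{p-q}\quad\text{for }2\leq i\leq L+1,\qquad g_1:=\frac{1+pg_2}{\kappa}.
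\]
Since $qg_i-pg_{i+1}=1$ for $2\leq i\leq L$, the process $g_1+\dots+g_Y$ has drift at most $-1$ as long as $Y\geq1$. The mean lifetime of a tagged particle is therefore at most $g_1+\dots+g_L=O(r^{-L})$. By \eqref{eq:coupling}, a union bound and Markov's inequality, $d_N(t)=O(Nr^{-L}/t)$. This proves Theorem \ref{thm:reverse}.

\end{document}
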